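# One-Loop Electroweak Corrections to Doubly Charged Higgs Boson Production in $e^-e^-$ Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The processes $e^-e^-\to\delta^{--}_{L,R}\gamma$ are calculated at next-to-leading order, including all one-loop diagrams and the emission of a second photon. The QED correction to the photon line is obtained in closed form. The $Z$, $W$ and Yukawa loops are given as finite Feynman-parameter integrals, exact in the boson masses.

---

Doubly charged scalars occur in models with Higgs triplets and in some models of radiative neutrino masses [1]. Their coupling $h_{ee}$ to electrons allows the reaction

$$e^-(k_1)\,e^-(k_2)\to\delta^{--}_{L,R}(p)\,\gamma(k),\tag{1}$$

in which the boson appears as a monochromatic photon line, whatever its decay mode. Alanakyan [2] found the unpolarized Born cross section

$$\frac{d\sigma_0}{d\cos\theta}=\frac{\alpha|h_{ee}|^2}{s}\,\frac{1+(1-\beta)^2}{\beta}\cot^2\theta,\qquad \beta=1-\frac{m_H^2}{s},\tag{2}$$

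where $\theta$ is the c.m. angle between $\vec k$ and $\vec k_1$.

Radiative return and hard photon emission were later discussed in [3], and the photon line was compared with its background in [4]. A recent simulation with initial-state showers [5] finds (1) to be one of the two largest production channels at a 3 TeV collider when $h_{ee}$ is large. Related $\mu^+\mu^+$ channels are studied in [6].

As far as we know, the hard amplitude of (1) has been used only at tree level. The closest loop calculations are of two kinds. The QCD corrections to resonant leptoquark and diquark production [7,8] involve a charged scalar, but treat the hard emission in the Born approximation. The corrections to $bg\to bH$ [9] treat it at one loop, but for a neutral scalar.

Here we calculate the complete next order for (1). We add to the Standard Model either an $SU(2)_L$ singlet $\delta_R^{--}$ or a triplet containing $\delta_L^{--}$ (Appendix A). The photon angle is fixed away from the beams. We neglect the triplet vacuum expectation value, the total width of $\delta$, and powers of the lepton masses.

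We use units $m_H=1$ and the notation

$$t=-\tfrac12(s-1)(1-\cos\theta),\quad u=1-s-t,\quad \tau=-t,\quad \tau'=\frac{\tau}{1-u},$$

$$l_x=\ln(1-x-i0),\qquad L=\ln(m_H^2/m_e^2),\qquad \zeta_2=\pi^2/6 .$$

The two photon helicities are labelled $\pm$. Their Born amplitudes are proportional to $1/\kappa$, where $\kappa_+=1$ and $\kappa_-=s$. The helicity average is therefore $\langle f\rangle={\rm Re}\,(s^2f_++f_-)/(s^2+1)$.

Take massless electrons, $d=4-2\epsilon$, and the $\overline{\rm MS}$ Yukawa coupling at the scale $m_H$. Omitting a factor $(4\pi)^\epsilon\Gamma(1+\epsilon)$, the virtual photon diagrams give (Appendices B and C)

$$\frac{{\cal M}}{{\cal M}_0}=1+\frac{\alpha}{4\pi}\Big[V(s)-2U(t)-2U(u)-\frac3\epsilon+r\Big],\tag{3}$$

$$V(s)=\frac{2(-s-i0)^{-\epsilon}}{\epsilon^2}-2\zeta_2+2,\qquad U(x)=\frac1{\epsilon^2}+\frac{1-2l_x}{\epsilon}+2l_x^2-2l_x+2{\rm Li}_2(x)+2 .$$

The finite remainder is

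$$r=\kappa-1+\frac{2}{\cos\theta}\big[\Phi(t,u)-\Phi(u,t)\big],\tag{4}$$

$$\Phi(t,u)=\Omega_1-2K_\pm(\tau)+2K_\pm(\tau')+\frac{4}{t+u}\Big[u\,\Omega_2+t\,l_u\Big(\frac\kappa s+\frac{\kappa^2}{s^2}l_s\Big)\Big],$$

where

$$\Omega_1={\rm Li}_2(1-s)-{\rm Li}_2(t)+(\ln\tau+i\pi)(\ln s-l_t),$$

$$\Omega_2={\rm Li}_2(1-s)-{\rm Li}_2(u)+l_s(\ln s-l_u),$$

$$K_+(x)=\frac{\pi^2+\ln^2x}{2(1+x)^2}+\frac{\ln x}{1+x},\qquad K_-(x)=\frac{\pi^2+\ln^2x}{2}+\ln x .$$

We define the line by the events whose photon energy lies within $\Delta\omega$ of its maximum, and put $\xi=2\sqrt s\,\Delta\omega/m_H^2$. We eliminate $h_{ee}$ in favour of the partial width $\Gamma_{ee}=\Gamma(\delta^{--}\to e^-e^-(\gamma))$. Up to terms that vanish with $\xi$, **the cross section is** (Appendix D)

$$\frac{d\sigma}{d\cos\theta}=\frac{8\pi\alpha\,\Gamma_{ee}}{m_H\,s}\,\frac{1+(1-\beta)^2}{\beta}\cot^2\theta\;\big(1+C_\gamma+C_w\big),\tag{5}$$

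with $\alpha=\alpha(0)$. The QED correction is the same for $\delta_L$ and $\delta_R$:

$$\begin{aligned}C_\gamma=\frac{\alpha}{2\pi}\Big\{&4Y\ln\xi+L(3-2l_t-2l_u)+\ln^2s-\sum_{x=t,u}\big[6l_x^2-6l_x+4{\rm Li}_2(x)\big]\\&+2{\rm Li}_2\Big(-\frac{tu}{s}\Big)+\frac{2\pi^2}{3}-\frac{25}{2}+\langle r\rangle\Big\},\end{aligned}\tag{6}$$

$$Y=L-\ln s+2l_t+2l_u-3 .$$

All the other loops give

$$C_w=\frac{\alpha}{2\pi}\Big\langle g_Z^2R_0+\frac{R_W}{2\sin^2\theta_W}\Big\rangle+\frac{1}{8\pi^2}\Big\langle\frac{(hh^\dagger h)_{ee}}{h_{ee}}R_Y\Big\rangle .\tag{7}$$

For $\delta_L$ we have $g_Z^2=\cot^22\theta_W$. For $\delta_R$ we have $g_Z^2=\tan^2\theta_W$, and $R_W$ is absent. The finite functions $R_0,R_W,R_Y$ are given in (B.10). Equation (5) does not depend on the renormalization scheme of $h_{ee}$, and it depends on the scalar potential only through the masses.

For any other observable that requires a hard photon at a finite angle, $\xi$ serves as a cutoff and two terms are added to (5). The first describes a second photon within an angle $\theta_0$ of a beam, where $m_e/\sqrt s\ll\theta_0\ll1$. It has the standard form [10]

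$$d\sigma_{\rm coll}=\frac{\alpha}{2\pi}\sum_{i=1,2}\int_0^{1-\xi_i}\!dx\Big[\frac{1+x^2}{1-x}\ln\frac{s\theta_0^2}{4m_e^2}-\frac{2x}{1-x}\Big]d\sigma_0(k_i\to xk_i),\tag{8}$$

with $\xi_1=\xi/(1-u)$ and $\xi_2=\xi/(1-t)$. The second describes two photons $k,k'$ outside these cones, with $2p\cdot k,\,2p\cdot k'>\xi$:

$$d\sigma_{2\gamma}=4\pi^2\alpha^2|h_{ee}|^2\Big[(1+s^{-2})|{\cal A}_{++}|^2+|{\cal A}_{-+}|^2+|{\cal A}_{+-}|^2\Big]d\Phi_3 .\tag{9}$$

Here $d\Phi_3$ is the invariant phase space, including all factors of $2\pi$.

To write the amplitudes, let $p_i=(-k_1,-k_2,p)$ and $Q_i=(1,1,-2)$. Let $A$ be a unit circular polarization vector orthogonal to $k$ and $k'$. Define

$$a_i=2p_i\cdot k,\quad a_i'=2p_i\cdot k',\quad s_\gamma=2k\cdot k',\quad e_i=2p_i\cdot A,$$

$$f=(a_2e_1-a_1e_2)/s,\qquad y_i=(e_1+f,\;e_2-f,\;e_3).$$

Then

$$\begin{aligned}{\cal A}_{++}&=\sum_i\frac{Q_ie_i}{a_i}\sum_j\frac{Q_je_j^*}{a_j'}+\frac{8s_\gamma}{a_3a_3'(s-1)},\\{\cal A}_{-+}&=\sum_i\frac{Q_iy_i}{a_i}\sum_j\frac{Q_je_j}{a_j'}-s_\gamma\sum_i\frac{Q_i^2\,y_ie_i}{a_ia_i'(a_i+a_i'+s_\gamma)},\end{aligned}\tag{10}$$

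and ${\cal A}_{+-}$ follows by $k\leftrightarrow k'$. Equations (5)–(10) give the fully differential next-to-leading order cross section.

Besides the cancellation of the infrared poles, three known results provide checks.

1. For $t\to0$, the bracket in (3) minus its value at $s=1$, $t=u=0$ becomes $2\ln s/\epsilon-\ln^2s-2\ln s\ln\tau-2{\rm Li}_2(1-s)+\kappa-1$. This is the abelian one-loop splitting amplitude [11].
2. For $s\to1$ we have $r\to0$. Before $h_{ee}$ is eliminated, the braces in (6) become $4(L-3)\ln\xi+3L+6-2\pi^2$. The same expression follows from Eq. (4.5) of [8] with $C_F=1$, $C_D=4$ and the one-loop electron structure function.
3. At $t=0$, the terms $E_f$ and $-E_W$ and the $\delta^{--}$ part of $N_Y$ in Appendix B equal $(1-\kappa)/m^2$ times $-\frac23$, $\frac56$ and $-\frac43$. These values reproduce the chiral $Z$, the $W$ and the $\delta^{--}$ contributions to the lepton magnetic moment [12].

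If $m_Z^2\ll m_H^2,|t|,|u|$, the $Z$ loop also has a closed form. By the factorization theorem of [13], a light vector boson gives the massless result with $1/\epsilon\to\ln m_Z^2$ in the kinematics-dependent poles, plus a constant. The constant cancels against $\Gamma_{ee}$. Hence, up to powers of $m_Z$,

$$R_0=2(2l_t+2l_u-\ln s)\ln m_Z^2+\ln^2s-2i\pi\ln s-4\sum_{x=t,u}\big[l_x^2-l_x+{\rm Li}_2(x)\big]+r .\tag{11}$$

As an example take $\sqrt s=3$ TeV, $m_H=1.5$ TeV and $\cos\theta=1/3$, so that $(s,t,u)=(4,-1,-2)$. Substitution gives ${\rm Re}\,r_+=1.80$, ${\rm Re}\,r_-=-1.60$ and

$$C_\gamma=0.135\ln\xi-0.013 .$$

An energy window of 3.3% corresponds to $\xi=0.1$ and $C_\gamma=-0.32$. For $\delta_R$ the $Z$ loop adds $-0.004$. For narrow windows the $\ln\xi$ term should be exponentiated in the usual way [14].

The formulae also apply to $\mu^+\mu^+\to\delta^{++}\gamma$ after the replacement $e\to\mu$. In left-right models they hold when the additional gauge bosons, neutrinos and scalars are decoupled.

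## Appendix A

Up to an overall sign, the Yukawa terms that we need are

$${\cal L}=h_{ij}\big(e_i^TCe_j\,\delta^{++}+\sqrt2\,\nu_i^TCe_j\,\delta^+\big)+{\rm h.c.},\tag{A.1}$$

with leptons of one chirality. The second term exists only for the triplet, whose singly charged member has mass $m_1$. Lepton number is conserved.

We treat the momenta $p_i$ and charges $Q_i$ as outgoing. The Yukawa vertex is $2h_{ee}\bar uv$, where $\bar u=\bar u(p_1)$ and $v=v(p_2)$ includes the chiral projector. Let a line have momentum $n$ after emitting a photon of momentum $q$. The emission factors for line 1 and for a scalar are

$$eQ\,\frac{\gamma^\mu(\hat n+\hat q)}{(n+q)^2},\qquad eQ\,\frac{(2n+q)^\mu}{(n+q)^2-m^2}.\tag{A.2}$$

On line 2 the matrices appear in reverse order. The scalar contact vertex has the numerator $-2e^2Q^2g^{\mu\nu}$.

Let $A$ be the photon polarization and $F=\hat A\hat k$. The sign $\simeq$ denotes equality between $\bar u$ and $v$. For helicity $+$ the matrix $F$ annihilates the chirality of $v$. For helicity $-$ a trace with $\hat p_2\hat p_1$ gives

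$$F\simeq\frac4s\big[(p_2\cdot k)(p_1\cdot A)-(p_1\cdot k)(p_2\cdot A)\big].\tag{A.3}$$

For process (1) we choose $A\cdot p=0$ and put $\rho=2A\cdot p_1=-2A\cdot p_2$. Then

$${\cal M}_0=2eh_{ee}\Big(\frac1t-\frac1u\Big)\bar u(\rho+F)v,\qquad \rho\simeq\kappa(\rho+F).\tag{A.4}$$

Since $|\bar uv|^2=s$ and $|\rho|^2=2stu/(s-1)^2$, this gives (2).

The $Z$ couples to the three lines with charges $eg_ZQ_i$. A $W$ cannot be exchanged between the two electrons. In units of $e^2/\sin^2\theta_W$, its exchange between an electron and the triplet has the factor $\vec T_1\cdot\vec T_3-T_1^3T_3^3=-\frac12$. A $W$ loop on one electron line has the factor $+\frac12$.

We use the nonlinear Feynman gauge [15], which preserves electromagnetic gauge invariance and has no photon–$W$–Goldstone vertex. Consider a $W$ line of charge $q$ and final momentum $\ell$, contracted with a vector $n$. It emits the photon through

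$$\hat n\to eq\,\frac{2(A\cdot\ell)\hat n+[\hat n,F]}{(\ell+k)^2-m_W^2}.\tag{A.5}$$

Several classes of diagrams drop out.

- The $\gamma Z$ mixing vanishes at $k^2=0$ in this gauge. The photon field renormalization cancels the charge renormalization when $\alpha=\alpha(0)$.
- Every diagram with an $s$-channel $\delta$ propagator is proportional to $A\cdot p=0$.
- Lepton number forbids irreducible one-loop corrections to the $ee\delta$ and $ee\delta\gamma$ vertices in which the virtual particles interact only through (A.1).
- The doublet scalars do not couple to massless leptons. The scalar self-couplings therefore enter only the masses and the field renormalization of $\delta$.

The non-photonic field renormalizations and Yukawa counterterm multiply (1) and the decay $\delta\to ee$ by the same constant. They cancel in (5). The remaining diagrams are calculated next.

## Appendix B

Let $m$ be the mass of the exchanged boson and $m_S$ that of the internal scalar. The denominators $D_j=(\ell+q_j)^2-\mu_j^2$ are, with $P=p_1+k$,

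$$D_0=\ell^2-m^2,\quad D_1=(\ell+p_1)^2,\quad D_2=(\ell+P)^2,\quad D_3=(\ell-p_2)^2,$$

$$D_4=(\ell-p)^2-m_S^2,\quad D_5=(\ell-p-k)^2-m_S^2,\quad D_6=(\ell+k)^2-m^2 .$$

For a set of $n$ denominators, listed as subscripts, define

$$I[f]=(-1)^n\frac{\Gamma(n-2+\epsilon)}{\Gamma(1+\epsilon)}\int d^nx\,\delta\Big(1-\sum x_j\Big)\frac{f}{\Delta^{n-2+\epsilon}},\tag{B.1}$$

$$\Delta=\sum_jx_j\mu_j^2-\sum_{i<j}x_ix_j(q_i-q_j)^2-i0 .$$

We write $I=I[1]$ and, for a box, $J=\int d^4x\,\delta(1-\sum x_j)/\Delta$. After the shift $\ell\to\ell-\sum x_jq_j$, a term $\ell^\mu\ell^\nu$ in a box gives $-\frac12g^{\mu\nu}J$. The Dirac equation and (A.3) imply

$$\begin{gathered}\hat p\hat p_1\simeq u-1,\quad \hat p\hat k\simeq-u,\quad \hat p\hat A\simeq\rho+F,\quad \hat A\hat p_1\simeq\rho,\quad \hat p\hat p_2F\simeq-uF,\\ \hat pF\hat p_1\simeq(1-s)\rho-sF,\qquad 4\,p_2\wedge p_1\wedge A\wedge k\simeq2sF-(1-s)\rho ,\end{gathered}\tag{B.2}$$

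where $\wedge$ is the antisymmetrized product of Dirac matrices.

Put $a=p_1+\ell$, $b=P+\ell$ and $c=p_2-\ell$. Each diagram below is divided by $\bar u(\rho+F)v$, by its couplings and by the loop factor $1/16\pi^2$. Its mirror image under $1\leftrightarrow2$ follows by $t\leftrightarrow u$ and a change of sign.

*Photon on the external electron.* These diagrams equal $v_{ij}(t)/t$, where $v_{ij}$ is the Yukawa vertex with an exchange between lines $i$ and $j$. The numerator of $v_{12}$ is $\gamma^\mu\hat b\hat c\gamma_\mu=2(1-D_2-D_3)-2\epsilon\hat b\hat c$, and that of $v_{13}$ is $(2\hat p-\hat\ell)\hat b$. The mirror image of $v_{23}$ has the numerator $(2\hat p-\hat\ell)\hat a$. Hence

$$\begin{aligned}v_{12}(t)&=2I_{023}-2I_{02}-2I_{03}+2,\\ v_{13}(t)&=(t-2)I_{024}[x_0]-I_{04},\\ v_{23}(u)&=2I_{014}[(u-1)(1-x_1)+x_4]-I_{04}.\end{aligned}\tag{B.3}$$

*Photon on the internal electron.* For the exchange 12 the numerator is

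$$\gamma^\mu\hat a\hat A\hat b\hat c\gamma_\mu=2(A\cdot a)(s+1-2D_3)+4(p_1+p_2)\wedge a\wedge A\wedge k-2\epsilon\,\hat a\hat A\hat b\hat c .$$

The last term multiplies a finite integral and drops out. The shift gives $a\to\ell+(x_0+x_3)p_1+x_3p_2-x_2k$, so

$$B_{12}=2sI_{0123}[x_0]-2\kappa I_{012}[x_0].\tag{B.4}$$

For the exchange 13 the numerator is $(2\hat p-\hat\ell)\hat a\hat A\hat b$, and $\bar u\hat\ell\hat a=D_1\bar u$. With $n=x_0p_1-x_4p_2$, the part of $\hat a\hat A\hat b$ that is independent of the shifted $\ell$ is

$$\rho(x_0+x_4)\hat n+sx_0x_4\hat A+(x_2+x_4)F\hat n+(x_0+x_1)\hat nF .$$

Using (B.2) we obtain

$$B_{13}=2I_{0124}[\kappa f_\rho+(1-\kappa)f_F]+2J_{0124}-I_{024}[x_0],\tag{B.5}$$

$$f_\rho=x_0[(1-s)x_2+ux_4-(1-u)x_0],\qquad f_F=(x_0+x_1)[ux_4-(1-u)x_0]-sx_0x_2 .$$

*Photon on the internal scalar or at the contact vertex.* The numerators are $-2(A\cdot\ell)(2\hat p-\hat\ell)\hat a$ and $-2\hat A\hat a$. In the first, the $\hat\ell\hat a$ term integrates to zero because $A\cdot p=A\cdot k=0$. The shift gives $a\to\ell+x_0p_1-(x_4+x_5)p_2-x_4k$, and

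$$B_S=2\kappa I_{0145}[x_1(ux_4-(1-u)x_0)]+2J_{0145},\qquad B_G=-2\kappa I_{015}[x_0].\tag{B.6}$$

The contact diagram carries the mean of the internal and external scalar charges.

*Photon on the $W$.* Equation (A.5) with $n=2p-\ell$ gives the numerator

$$\big[4(A\cdot\ell)\hat p+2(1-s)\hat A-2(A\cdot\ell)(\hat\ell+\hat k)+(D_6-D_0)\hat A\big]\hat b .$$

The third term cancels $D_2$ and integrates to zero. With $b\to\ell+x_0P+x_6p_1-x_4p_2$ we find

$$\begin{aligned}B_W={}&2I_{0246}\big[\kappa x_2(x_0+(1-u)x_6)+(1-s)(x_0+\kappa x_6)\big]\\&-2J_{0246}+I_{024}[x_0]-\kappa I_{246}[x_6].\end{aligned}\tag{B.7}$$

*Loops on one electron line.* The self-energy insertion gives $(2-d)I_{02}[x_0]/t$. The vertex diagrams with the photon on the fermion and on the $W$ have the numerators

$$\gamma^\mu\hat a\hat A\hat b\gamma_\mu\hat P/t,\qquad 2\big[(2-d)(A\cdot\ell)\hat b+\hat k\hat b\hat A-\hat A\hat b\hat k\big]\hat P/t .$$

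Let $\ell^\mu\ell^\nu$ give $Cg^{\mu\nu}$ and $C'g^{\mu\nu}$ in the triangles 012 and 026. One parameter integration shows that

$$(d-2)C=I_{02}[x_0],\qquad 2C'=I_{02}[x_0]+tI_{026}[x_0x_2].$$

The self-energy therefore cancels. For a vector boson of charge $q$ the three diagrams sum to $(1+q)E_f+qE_W$, where

$$E_f=2(1-\kappa)I_{012}[x_0(1-x_2)],\qquad E_W=2(1-\kappa)I_{026}[1-x_2-x_0x_2].\tag{B.8}$$

For a scalar of charge $q$ the self-energy is $-I_{02}[x_0]/t$, and the numerators are $-\hat a\hat A\hat b\hat P/t$ and $-2(A\cdot\ell)\hat b\hat P/t$. Their sum is

$$-(1-\kappa)\big\{(1+q)I_{012}[x_0x_2]+qI_{026}[x_0x_2]\big\}.$$

By (A.1), the flavour sum gives $(hh^\dagger h)_{ee}/h_{ee}$ times 4 for $q=-2$, and times 2 for $q=-1$.

Inserting the charges, with $q=-1$ for the $W$, we obtain

$$\begin{aligned}N_0&=\frac{v_{12}(t)-2v_{13}(t)-2v_{23}(t)}{t}+B_{12}-2B_{13}+4(B_S+B_G)+E_f,\\ N_W&=-\frac{v_{13}(t)+v_{23}(t)}{t}+B_S+\tfrac32B_G+B_W-E_W,\\ N_Y&=(1-\kappa)\Big\{\big(4I_{012}+8I_{026}\big)[x_0x_2]\big|_{m=m_H}+2I_{026}[x_0x_2]\big|_{m=m_1}\Big\}.\end{aligned}\tag{B.9}$$

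The last term of $N_Y$ is absent for $\delta_R$. Adding the mirror diagrams and dividing by the Born amplitude is the operation ${\cal D}N=tu\,[N(t,u)-N(u,t)]/(u-t)$. Subtracting the vertex correction to the decay then gives

$$R_0={\cal D}N_0-v_{12}(0)+4v_{13}(0),\qquad R_W={\cal D}N_W+2v_{13}(0),\qquad R_Y={\cal D}N_Y .\tag{B.10}$$

Here $(m,m_S)=(m_Z,m_H)$ in $R_0$ and $(m,m_S)=(m_W,m_1)$ in $R_W$.

The ultraviolet poles occur only in two-point functions and cancel in (B.10). For $m>0$ the only possible collinear divergence is at $x_1+x_2=1$, where all the relevant numerators vanish. The functions (B.10) are thus finite at $\epsilon=0$, which establishes (7).

## Appendix C

We now evaluate $N_0$ for the photon, $m=0$ and $m_S=1$. Two auxiliary integrals are needed:

$$K_0(x)=\int_0^\infty\frac{dy\,\ln y}{(y-1)(1+xy)}=\frac{\pi^2+\ln^2x}{2(1+x)},\qquad (xK_0)'=K_+,$$

$$\int_0^1dx\,\frac{\ln(X/Z)}{X-Z}\bigg|_{X=\lambda(1-x),\,Z=1-\sigma x}=\frac{\zeta_2-{\rm Li}_2(1-\lambda)-{\rm Li}_2(\sigma)-\ln\lambda\,\ln(1-\sigma)}{\lambda-\sigma}.\tag{C.1}$$

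The second follows from the substitution $y=X/Z$. The two- and three-point functions are elementary:

$$I_{02}=-tI_{012}[x_0]=\frac1\epsilon+2-\ln\tau,\quad I_{03}=0,\quad I_{04}=\frac1\epsilon+2,\quad I_{012}[x_0x_2]=\frac1{2t},$$

$$2sI_{013}=V(s)-2,\qquad I_{024}=-K_0(\tau),\qquad I_{024}[x_0]=-K_+(\tau),$$

$$(u-1)I_{014}=\frac1{2\epsilon^2}-\frac{l_u}{\epsilon}+l_u^2+{\rm Li}_2(u)\equiv T,$$

$$I_{014}[x_4]=\frac{l_u}{u},\qquad (1-u)I_{014}[x_1]=\frac1\epsilon+2-l_u-\frac{l_u}u .$$

In particular $v_{23}(x)=U(x)$.

For the boxes we write $\Delta$ as a homogeneous quadratic form and integrate by parts in the parameters, as in [16]. Let $\Delta_i=\partial\Delta/\partial x_i$, and let $I^{(i)}$ be the triangle with $x_i=0$. For linear $f$, up to $O(\epsilon)$,

$$I[\Delta_i]=-I^{(i)}-J,\qquad I[f(\Delta_i-\Delta_j)]=I^{(j)}[f]-I^{(i)}[f]+J\,(\partial_i-\partial_j)f .\tag{C.2}$$

*Box 0123.* Here $\Delta=-tx_0x_2-sx_1x_3-x_2x_3$. Grouping the parameters into the pairs $(x_0,x_3)$ and $(x_1,x_2)$ reduces $-J$ to (C.1) with $\lambda=t+i0$ and $\sigma=1-s$. Thus $J=-\Omega_1/u$. Since $stx_0=\Delta_1-s\Delta_2$, Eq. (C.2) gives $stI[x_0]=sI_{013}-I_{023}+(s-1)J$. Therefore

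$$\frac{v_{12}}t+B_{12}-E_f=\frac{V(s)+1-\kappa}{t}+2\Big(\frac1t+\frac1u\Big)\Omega_1 .\tag{C.3}$$

*Box 0124.* Here $\Delta=\tau x_0x_2+x_4[x_4+x_2+(1-u)x_1]$. Put $w=1-x_0-x_1$, $x_4=wz$ and $X=1-x_0-ux_1$, so that $\Delta=w[zX+(1-z)\tau x_0]$. We integrate over $z$, replace $x_1$ by $y=X/(\tau x_0)$, and integrate over $x_0$, which runs from $1/(1+\tau y)$ to $1/(1+\tau'y)$. The result is

$$uJ=K_0(\tau)-K_0(\tau'),\qquad uI[x_0x_4]=\frac{K_+(\tau')}{1-u}-K_+(\tau).$$

The numerators can be written as

$$f_\rho=x_0(\Delta_4-\Delta_0-1+u-x_4),\qquad f_F=sx_0(x_4-1)+(x_0+x_1)(\Delta_2-\Delta_1).$$

Also $tx_0=\Delta_1/(1-u)-\Delta_2$. Equation (C.2) then gives $t(1-u)I[x_0]=K_0(\tau')-T$ and

$$I[f_\rho]+J=\frac{I_{02}+T-K_0(\tau')}{t}-I[x_0x_4],$$

$$I[f_F]+J=\frac1t\Big[T-\frac{sK_0(\tau')}{1-u}\Big]+sI[x_0x_4]-K_+(\tau)+\frac{l_u}u .$$

We insert these in (B.5) for $\kappa=1$ and $\kappa=s$. Using $1+\tau'=s/(1-u)$, $t+su=(1-s)(1-u)$ and $u+st=(1-s)(1-t)$, we find

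$$\frac{v_{13}}t+B_{13}-E_f=\frac{U(u)+1-\kappa}{t}+2\Big(\frac1t+\frac1u\Big)\big[K_\pm(\tau)-K_\pm(\tau')\big].\tag{C.4}$$

*Box 0145.* With the same $w,z,X$ and with $Z=1-sx_0$, we have $\Delta=w[zX+(1-z)Z]$. We integrate at $s<1$ and then continue in $s+i0$. The substitution $y=X/Z$ gives

$$J=-\frac1u\int_0^1dx_0\int_{(1-x_0)/Z}^{(1-u)(1-x_0)/Z}\frac{dy\,\ln y}{y-1}=\frac{\Omega_2}t-\frac{l_sl_u}{su},$$

and $I[x_1x_4]=\partial J/\partial u$ at fixed $s$. The other two integrals in (B.6) combine into

$$-(1-u)I[x_0x_1]-I_{015}[x_0]=\int\frac{dx_0dx_1\,x_0}{w^{1+\epsilon}}\Big\{Z^{-1-\epsilon}-(X-w)\frac{Z^{-1-\epsilon}-X^{-1-\epsilon}}{X-Z}\Big\}.$$

At $\epsilon=0$ the braces equal $w/(XZ)$. At $w=0$ they equal $-\epsilon\ln(X/Z)/(X-Z)+O(\epsilon^2)$, and this term multiplies the pole $-1/\epsilon$ of the $w$ integral. The two contributions sum to

$$\frac{l_u}{su}\Big(1+\frac{l_s}s\Big)-\frac1t\Big(l_u+\frac{1-s}{s}\,l_s\Big)-\frac{u\,\Omega_2}{t^2}.$$

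Adding $u\,\partial J/\partial u$ leaves $l_u[s+(1+s)l_s]/(s^2u)$. For both values of $\kappa$ we then have

$$B_S+B_G=\frac{2\Omega_2}t+\frac{2l_u}u\Big(\frac\kappa s+\frac{\kappa^2}{s^2}l_s\Big).\tag{C.5}$$

Equations (C.3)–(C.5) give ${\cal D}N_0=V(s)-2U(t)-2U(u)+r$.

The photonic wave-function factors equal one. For the electron the integral is scaleless. For the scalar the momentum dependence of the self-energy is proportional to $(p^2+1)I_{04}(p^2)$, whose derivative vanishes at $p^2=1$. Adding the $\overline{\rm MS}$ coupling counterterm $-3/\epsilon$ [8] gives (3).

## Appendix D

*Electron mass.* Up to powers of $m_e$, the one-loop amplitude with two massive electrons is the massless one times [17]

$$1+\frac{\alpha}{4\pi}\,e^{\epsilon L}\Big(\frac2{\epsilon^2}+\frac1\epsilon+4\Big)$$

in our normalization. With (3), the relative virtual correction to the cross section is

$$\frac\alpha{2\pi}\Big\{\frac{2Y}\epsilon+L^2+L+\ln^2s-8\zeta_2-2-4\sum_{x=t,u}\big[l_x^2-l_x+{\rm Li}_2(x)\big]+\langle r\rangle\Big\}.\tag{D.1}$$

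*Soft photon.* The energy window means $2p\cdot k'<\xi$. This is an isotropic cut in the rest frame of $\delta$, where the electron energies are $(1-u)/2$ and $(1-t)/2$. The soft factor is $(\alpha/2\pi\epsilon)\,\xi^{-2\epsilon}\sum_{i,j}Q_iQ_jS_{ij}$. With $L_1=L+2l_u$, $L_2=L+2l_t$ and $i=1,2$, the standard eikonal integrals [10,18] are

$$S_{33}=1+2\epsilon,\qquad S_{ii}=1+\epsilon L_i,\qquad S_{i3}=\tfrac12L_i+\epsilon\big(\tfrac14L_i^2+\zeta_2\big),$$

$$S_{12}=L+\ln s+\epsilon\big[\tfrac14(L_1^2+L_2^2)+2\zeta_2+{\rm Li}_2(-tu/s)\big].$$

The soft correction is therefore

$$\frac\alpha{2\pi}\Big\{-\frac{2Y}\epsilon+4Y\ln\xi-\tfrac12(L_1^2+L_2^2)+L_1+L_2+8-4\zeta_2+2{\rm Li}_2\Big(-\frac{tu}s\Big)\Big\}.\tag{D.2}$$

The poles and the $L^2$ terms cancel between (D.1) and (D.2).

*Width.* In units of $\alpha/4\pi$, the virtual correction to the decay is

$$2\,{\rm Re}\Big[V(1)-4U(0)-\frac3\epsilon\Big]=-\frac4{\epsilon^2}-\frac{14}\epsilon-12-16\zeta_2 .$$

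The real correction follows from the square of (A.4) in $d$ dimensions, with $t=(1-s)y$:

$$\frac{2}{\Gamma(1-\epsilon)\Gamma(1+\epsilon)}\int_0^1\!ds\,\frac{1+s^2-\epsilon(1-s)^2}{s^\epsilon(1-s)^{1+2\epsilon}}\int_0^1\!\frac{dy\,(1-2y)^2}{[y(1-y)]^{1+\epsilon}}=\frac4{\epsilon^2}+\frac{14}\epsilon+49-16\zeta_2 .$$

The width with its photonic correction is thus

$$\Gamma_{ee}=\frac{|h_{ee}|^2m_H}{8\pi}\Big[1+\frac\alpha\pi\Big(\frac{37}4-\frac{4\pi^2}3\Big)\Big].\tag{D.3}$$

This coefficient can also be assembled from known ones. It is four times the leptoquark value $\frac{27}8-\frac{\pi^2}3$ [7] minus the neutral scalar value $\frac{17}4$. Adding (D.1) and (D.2) and subtracting the correction in (D.3) gives (6).

*Two hard photons.* We use the second-order form of the fermion rules [19]. An electron then radiates like a scalar, with an extra term $+F$ in the one-photon vertex on line 1 and $-F$ on line 2. The amplitudes ${\cal A}$ are normalized to $2e^2h_{ee}\bar uv$.

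For opposite helicities both photons have the polarization vector $A$. The contact vertex vanishes, and only the $-$ photon couples to the spin, with $F\simeq f$ by (A.3). Emission of both photons from line $i$ gives

$$\frac{Q_i^2y_ie_i}{a_i+a_i'+s_\gamma}\Big(\frac1{a_i}+\frac1{a_i'}\Big).$$

Adding the emissions from different lines gives ${\cal A}_{-+}$.

For helicities $++$ the polarizations are $A$ and $A^*$, and there is no spin coupling. Double emission from line $i$ exceeds the product of two single emissions by

$$\frac{Q_i^2}{a_i+a_i'+s_\gamma}\Big(2-\frac{s_\gamma|e_i|^2}{a_ia_i'}\Big).$$

Since $|e_i|^2=2(a_ia_i'/s_\gamma-p_i^2)$, only $i=3$ contributes. This gives ${\cal A}_{++}$.

For helicities $--$, the matrices $F$ annihilate any constant spinor $\chi$ of the chirality opposite to that of $v$. Let $\Pi$ be the covariant momentum in the field of the two photons, and let $\phi_i$ be the scalar wave of line $i$, so that $\Pi^2\phi_i=0$. Then $\hat\Pi\phi_i\chi$ is the Dirac wave with free spinor $\hat p_i\chi$. Taking the trace over $\chi$ shows that the normalized spinor vertex is

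$$\frac2s\,\Pi\phi_1\cdot\Pi\phi_2=\frac1s\,\Pi^2(\phi_1\phi_2).$$

Integration by parts moves $\Pi^2$ onto the wave of $\delta$, where it equals $m_H^2=1$. Thus ${\cal A}_{--}$ is $1/s$ times the amplitude for spinless electrons, whose modulus is $|{\cal A}_{++}|$ by parity. This completes the derivation of (9) and (10).
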